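\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CT}{\mathrm C^\infty_c}
\newcommand{\Sch}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Heat traces on real algebraic $G$-varieties]{Heat traces on real algebraic $G$-varieties.\\ Complexity, rank and global characters}
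\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Lie group acting analytically on a compact manifold $X$, and $\pi$ its regular representation on the sections of a $G$-vector bundle. With no assumption on the orbits, we extract from $\Tr(\pi(f)e^{-\eps^2\Delta})$ a distribution character which equals the Atiyah--Bott sum over all fixed points on the transversal elements. If $G$ is reductive and $X$ is a smooth projective real $G$-variety of complexity $c$ and rank $r$, this trace is $O(\eps^{-c}|\log\eps|^r)$, and it grows at most like a power of $|\log\eps|$ if and only if $X$ is real spherical. It is then asymptotic to a polynomial in $|\log\eps|$ of degree exactly $r$, whose leading coefficient is an explicit integral of induced characters. For split groups and strict wonderful varieties of positive rank, neither our character nor that of Cupit-Foutou, Parthasarathy and Ramacher is conjugation invariant or locally integrable.
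\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group acting on a compact manifold $X$, and let $\pi$ be the regular representation of $G$ on the smooth sections of a $G$-vector bundle $E$. If the action is transitive, the operators
\[
\pi(f)=\int_G f(g)\pi(g)\,dg,\qquad f\in\CT(G),
\]
are smoothing, and their traces define the character of $\pi$. Atiyah and Bott \cite{AB} computed it on the open set $G(X)$ of \emph{transversal} elements, that is, of those $g$ for which all fixed points of $\Phi_g(x)=g^{-1}x$ are simple. There it is the function
\begin{equation}\label{eq:flat}
\Tr^\flat\pi(g)=\sum_{x\in\Fix(X,g)}\frac{\tr(g|E_x)}{|\det(\one-d\Phi_g(x))|}.
\end{equation}
For a flag manifold of a reductive group, Harish-Chandra's regularity theorem shows that this function represents the character on all of $G$.

For other actions the trace has to be regularized. Cupit-Foutou, Parthasarathy and Ramacher \cite{CPR} did so when $G$ is split reductive and $X$ is the real locus of a strict wonderful variety, following the case of the Oshima compactification treated in \cite{PR}. They multiply the kernel of $\pi(f)$ on the diagonal by a complex power of an equation of the boundary, obtain a distribution $\Theta_\pi$ by analytic continuation, and express it on $G(X)$ through fixed points. Their construction rests on the normal crossing structure of the orbits. They ask whether $\Theta_\pi$ is invariant under conjugation on the whole group.

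In this paper we remove the assumptions on the group and on the orbits, determine the class of varieties to which a regularization of their kind applies, and answer the question. Let $\Delta$ be a Laplacian on $E$, and put
\[
T_\eps(f):=\Tr\big(\pi(f)e^{-\eps^2\Delta}\big).
\]
For every analytic action of a Lie group on a compact manifold, $T_\eps(f)$ has an asymptotic expansion in powers of $\eps$ and $\log\eps$ (Theorem \ref{thm:exp}). Its constant term is a distribution $\Theta$ on $G$, which equals $\Tr^\flat\pi$ on $G(X)$ (Theorem \ref{thm:fpf}).

Our main results describe the divergence. Let $G$ be reductive, not necessarily split, and let $X$ be the real locus of any smooth projective $G$-variety. With $c$ and $r$ its real complexity and real rank, we prove (Theorem \ref{thm:growth})
\[
\eps^{-\delta c}|\log\eps|^r\ \lesssim\ T_\eps(f)\ \lesssim\ \eps^{-c}|\log\eps|^r
\]
for some $\delta>0$. The upper bound holds for all $f$, and the lower bound for non-negative $f$ concentrated at the identity. After sufficiently many equivariant blow-ups the exponent $c$ is attained, and so is the whole upper bound if $r\ne1$. In particular, \emph{the divergence is at most logarithmic exactly when $X$ is real spherical}. In that case (Theorem \ref{thm:main})
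\[
T_\eps(f)=\Theta_r(f)|\log\eps|^r+\dots+\Theta_1(f)|\log\eps|+\Theta(f)+O(\eps^\delta),
\]
where $\Theta_r$ is a non-zero invariant distribution, independent of $\Delta$, which we compute as an integral of characters of induced representations.

We then return to the setting of \cite{CPR}. There we find the exact growth of $\Theta$ and $\Theta_\pi$ under conjugation by a regular split one-parameter subgroup. It follows that neither of them is invariant or locally integrable if $r\geq1$ (Theorem \ref{thm:noninv}). We also have to correct \cite[Corollary 2]{CPR}: only the fixed points in the open orbits contribute to $\Theta_\pi$ (Proposition \ref{prop:corr}). Thus it is $\Theta$ which has the full fixed point formula stated there.

Some questions remain open. For $r=1$ and $c>0$ we do not determine when the logarithm in the upper bound is needed. We give no closed formula for the order of growth on an individual non-spherical variety. Nor do we classify the spherical varieties for which $\Theta$ is invariant, as it trivially is for toric ones.

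The use of resolution of singularities in Theorem \ref{thm:exp} follows Atiyah \cite{At}; equivariant heat expansions for compact groups are due to Br\"uning and Heintze \cite{BH}. The computation in Theorem \ref{thm:fpf} is the classical one of Kotake \cite{Kot}. Polynomial asymptotics of truncated traces occur in Arthur's local trace formula \cite{Ar} and, for the multiplicative group acting on a line, in the work of Connes \cite{Co}. That the rank measures the growth of a spherical space goes back to Bernstein \cite{Be}, and our result on blow-ups is an analytic counterpart of Akhiezer's theorem that complexity is maximal modality \cite{Akh}. Our geometric tool is the local structure theorem \cite{BLV,Kn}, in the real form of \cite{KKS,KK}.

\section{Real algebraic $G$-varieties}\label{sec:var}

Complex varieties and groups are written in boldface, and all of them are defined over $\R$. The corresponding ordinary letter denotes the real locus of a variety, and the identity component of the real locus of a group. Let $\mathbf G$ be a connected reductive group and $\mathbf P=\mathbf{MAN}$ a minimal real parabolic subgroup, with $\mathbf A$ a maximal split torus, $M$ compact and $\mathbf N$ the unipotent radical. We write $\bar N$ for the opposite unipotent group, and $\fa^-$ for the open cone of those $H\in\fa$ on which all roots of $N$ are negative.

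\begin{definition}
A \emph{projective $G$-manifold} is the real locus $X\neq\emptyset$ of a smooth irreducible projective $\mathbf G$-variety $\mathbf X$ of dimension $n\geq1$. Its \emph{complexity} $c$ and \emph{rank} $r$ are given by
\[
c=\min_{x\in X}\codim Px,\qquad c+r=\min_{x\in X}\codim MNx.
\]
It is \emph{real spherical} if $c=0$.
\end{definition}

The set $X$ is Zariski dense in $\mathbf X$. We fix an equivariant embedding $\mathbf X\subset\PP(\mathbf V)$ over $\R$, and call the homogeneous elements of the real coordinate ring \emph{forms}. An \emph{eigenfunction of weight} $\chi\in\fa^*$ is a non-zero $MN$-invariant $\phi\in\R(X)$ with $\phi(\exp(H)x)=e^{\chi(H)}\phi(x)$ for $H\in\fa$. The following lemma is known \cite{KKS,KK}, and shows that $r$ is the usual real rank.

\begin{lemma}\label{lem:eigen}
The field $\R(X)^P$ has transcendence degree $c$, and the weights of the eigenfunctions form a lattice $\Lambda$ of rank $r$. Every eigenfunction is a quotient of two forms which are $P$-eigenvectors.
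\end{lemma}

\begin{proof}
By Rosenlicht's theorem, $\mathbb F=\R(X)^{MN}$ and $\mathbb F^A=\R(X)^P$ have transcendence degrees $c+r$ and $c$. Let $\phi\in\mathbb F$. The forms $b$ of a suitable degree for which $\phi b$ is a form make up a non-zero $MN$-module. Take a basis $b_i$ of its $N$-invariants, orthonormal for an $M$-invariant scalar product. Then $\phi=\sum(\phi b_i)b_i/\sum b_i^2$ is a quotient of $MN$-invariant forms. Decomposing these under $A$ gives the last assertion, and shows that $\mathbb F$ is generated by eigenfunctions. Eigenfunctions of equal weight are proportional over $\mathbb F^A$, and those with linearly independent weights are algebraically independent over $\mathbb F^A$. Hence $\Lambda$ has rank $r$.
\end{proof}

The first two parts of the next proposition are the local structure theorem. We repeat its proof from \cite{Kn,KKS} because we need the third part, which for spherical spaces is a weak form of the polar decomposition of \cite{KKSS}.

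\begin{proposition}\label{prop:lst}
There are a parabolic subgroup $\mathbf Q=\mathbf{LU}\supset\mathbf P$ with Levi factor $\mathbf L\supset\mathbf{MA}$, and a smooth irreducible locally closed $\mathbf L$-subvariety $\mathbf Z\subset\mathbf X$, such that
\begin{enumerate}
\item the action map $\mathbf U\times\mathbf Z\to\mathbf X$ is an open embedding;
\item $N\cap L$ acts trivially on $Z$;
\item $X\setminus F\Omega Z$ is a null set for some finite $F\subset G$ and some compact $\Omega\subset U$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim\mathbf G$, allowing $\mathbf X$ to be only locally closed in $\PP(\mathbf V)$. If $N$ acts trivially, take $\mathbf Q=\mathbf G$ and $\mathbf Z=\mathbf X$. Otherwise $N$ acts non-trivially on some irreducible module $V_1$ of linear forms. Then $A$ acts on $V_1^N$ by a weight which is not orthogonal to all roots. Let $s$ be the sum of the squares of an orthonormal basis of $V_1^N$. This is a non-zero $P$-eigenvector, and the stabilizer of its line is a proper parabolic subgroup $\mathbf Q_1=\mathbf L_1\mathbf U_1$. Let $\lambda\in\g^*$ be the character by which $\mathfrak q_1$ acts on $s$, extended by zero on the opposite nilradical. The map
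\[
\mu:\{s\neq0\}\longrightarrow\lambda+\mathfrak q_1^\perp,\qquad \mu(x)(\xi)=\frac{(\xi s)(x)}{s(x)},
\]
is $\mathbf Q_1$-equivariant. As $\lambda$ is orthogonal to no root of $\mathbf U_1$, this group acts simply transitively on the target. Hence $\{s\ne0\}\simeq\mathbf U_1\times\mathbf X_1$ with $\mathbf X_1=\mu^{-1}(\lambda)$, and $\mu$ is the first projection.

Choose finitely many $g_j\in G$ such that the forms $g_js$ span the $G$-module generated by $s$. Given $x\in X$ with $s(x)\neq0$, choose $j$ for which $|(g_js)(x)|$ is maximal. Then
\[
\mu(g_j^{-1}x)(\xi)=\frac{(g_j\xi s)(x)}{(g_js)(x)}
\]
is bounded independently of $x$. Thus $x\in\bigcup_jg_j\Omega_1X_1$ for a fixed compact set $\Omega_1\subset U_1$. Since $L_1$ normalizes $U_1$, all three assertions follow from the induction hypothesis for $(\mathbf L_1,\mathbf X_1)$.
\end{proof}

For the facts on semialgebraic sets used below we refer to \cite{vdD}.

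\begin{corollary}\label{cor:slice}
There is an $A$-stable semialgebraic set $W\subset Z$ of dimension $c+r$ such that $Z\setminus MW$ is a null set of $Z$, all $A$-orbits in $W$ have dimension $r$, and the stabilizers $M_w$, $w\in W$, run through finitely many subgroups $M_i$ with $\dim M/M_i=\dim Z-c-r$.
\end{corollary}

\begin{proof}
For $z\in Z$ we have $MNz\simeq U\times Mz$ and $Pz\simeq U\times MAz$. Moreover $\dim MAz=\dim Mz+\dim Az$. Indeed, $H\in\fa$ and $\xi\in\mathfrak m$ act on $V$ as commuting semisimple operators with real and imaginary spectrum respectively, so that a line stable under $H-\xi$ is stable under both. Let $Z'$ be the Zariski open subset of $Z$ on which $\dim Mz$ and $\dim Az$ are maximal. There the $M$-orbits have codimension $c+r$, the $MA$-orbits have codimension $c$, and the $A$-orbits have dimension $r$.

The compact group $M$ has finitely many orbit types on $X$; let the subgroups $M_i$ represent those occurring in $Z'$. The semialgebraic set of all $z\in Z'$ whose stabilizer is one of the $M_i$ meets every $MA$-orbit of $Z'$. By semialgebraic choice it contains a semialgebraic set $S$ meeting each of these orbits exactly once. Then $\dim S=c$, and $W=AS$ has the required properties.
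\end{proof}

\section{Heat traces of integral operators}\label{sec:heat}

To begin with, let $G$ be any Lie group with left Haar measure $dg$, acting smoothly on a compact manifold $X$ of dimension $n\geq1$. Let $E$ be a smooth real $G$-vector bundle of positive rank, and $\pi(g)u(x)=g\,u(g^{-1}x)$. We fix a scalar product on $\g$, a smooth Riemannian metric on $X$ with distance $d$, closed balls $B(x,\eps)$ and density $dx$, and a metric and a metric connection on $E$. None of these need be invariant. Put $\Delta=\nabla^*\nabla$ and
\[
\ell:=|\log\eps|.
\]
Unless otherwise stated, $\eps>0$ is small. The constants in $\lesssim$ and $\asymp$ do not depend on $\eps$ or on the points of $X$.

By \cite[Theorem 2.30]{BGV}, the kernel of $e^{-\eps^2\Delta}$ satisfies, for every large $J$,
\begin{equation}\label{eq:heat}
h_\eps(y,x)=(4\pi\eps^2)^{-n/2}e^{-d(x,y)^2/4\eps^2}\sum_{j=0}^J\eps^{2j}u_j(y,x)+O(\eps^{2J-n}).
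\end{equation}
Here the $u_j$ are smooth, supported in a neighbourhood of the diagonal on which $d^2$ is smooth, and $u_0(x,x)=\one$. We have
\[
T_\eps(f)=\int_X\tau_\eps(f,x)\,dx,\qquad \tau_\eps(f,x):=\int_Gf(g)\tr\big(g\,h_\eps(g^{-1}x,x)\big)\,dg.
\]
We call $f\in\CT(G)$ a \emph{bump function} if $f\geq0$, $f(e)>0$, and $\supp f$ is so small that $\tr(g\,u_0(g^{-1}x,x))\geq1/2$ on $\supp f\times X$.

We shall compare $T_\eps(f)$ with a Riemannian volume. Let $\rho_x:\g\to T_xX$ be the infinitesimal action, and let $\sigma_1(x)\geq\dots\geq\sigma_n(x)\geq0$ be the square roots of the eigenvalues of $\rho_x\rho_x^*$. The Riemannian metric
\[
|v|_\eps^2:=\min\{|\xi|^2+\eps^{-2}|v'|^2:\ v=\rho_x\xi+v'\}
\]
has density $\omega_\eps\,dx$ and total volume $\V(\eps)$, where
\[
\omega_\eps=\prod_{i=1}^n(\sigma_i^2+\eps^2)^{-1/2},\qquad \V(\eps)=\int_X\omega_\eps\,dx.
\]
For $g$ in a compact set, the definition gives
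\begin{equation}\label{eq:norm}
|\rho_x\xi|_\eps\le|\xi|,\qquad |v|_\eps\le\eps^{-1}|v|,\qquad |g_*v|_\eps\lesssim|v|_\eps.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $C\subset G$ be compact. For all $x,y\in X$ and all $\eps>0$,
\[
\vol\{g\in C:\ d(g^{-1}x,y)\le\eps\}\lesssim\eps^n\omega_\eps(x).
\]
If $C$ is a neighbourhood of $e$ and $y=x$, the reverse inequality holds too.
\end{lemma}

\begin{proof}
Embed $X$ in a Euclidean space. If $|\xi|\le\delta$ with $\delta$ small, the velocity $\exp(t\xi)_*\rho_x\xi$ of the curve $\exp(t\xi)x$, $0\le t\le1$, differs from $\rho_x\xi$ by at most half the length of that vector. Hence $d(\exp(\xi)x,x)\asymp|\rho_x\xi|$. Further,
\[
\vol\{\xi:\ |\xi|\le\delta,\ |\rho_x\xi|\le\eps\}\asymp\prod_i\min(1,\eps/\sigma_i(x))\asymp\eps^n\omega_\eps(x),
\]
and multiplying $\eps$ by a constant changes this by a bounded factor. This proves both inequalities for $y=x$ and $C=C_\delta:=\exp\{|\xi|\le\delta\}$. In general, cover $C$ by finitely many compact sets $C'$ with $C'C'^{-1}\subset C_\delta$. If $g,g_1\in C'$ both satisfy the condition, then $d(g_1g^{-1}x,x)\lesssim\eps$. Fixing $g_1$, we are back in the first case.
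\end{proof}

\begin{proposition}\label{prop:volume}
\begin{enumerate}
\item For $f\in\CT(G)$ one has $|\tau_\eps(f,x)|\lesssim\omega_\eps(x)$ and $|T_\eps(f)|\lesssim\V(\eps)$.
\item For a bump function, $\tau_\eps(f,x)\asymp\omega_\eps(x)$ and $T_\eps(f)\asymp\V(\eps)$.
\item Let $C$ be a compact neighbourhood of $e$. If the sets $C\cdot B(y_i,\eps)$, $1\le i\le m$, are disjoint, then $\V(\eps)\gtrsim m$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\omega_\eps\gtrsim1$, the remainder in \eqref{eq:heat} is negligible. Split $\supp f$ according to $(k-1)\eps\le d(g^{-1}x,x)<k\eps$. Since $\omega_{k\eps}\le\omega_\eps$, Lemma \ref{lem:measure} bounds the main term by a multiple of $\sum_kk^ne^{-(k-1)^2/4}\omega_\eps(x)$. This gives (1). For a bump function the integrand of the main term is non-negative, and the part with $d(g^{-1}x,x)\le\eps$ gives (2). Finally, by Fubini's theorem and Lemma \ref{lem:measure},
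\[
\eps^n\lesssim\int_C\vol(gB(y_i,\eps))\,dg\lesssim\eps^n\int_{C\cdot B(y_i,\eps)}\omega_\eps\,dx.
\]
Summing over $i$ gives (3).
\end{proof}

In the rest of this section $G$ is reductive and $X$ is a projective $G$-manifold. For a semialgebraic subset of $X$, let $\vol_\eps$ be the volume of its regular part of top dimension in the metric induced by $|\cdot|_\eps$.

\subsection{The case of a split torus}
We first use only the action of $A$.

\begin{lemma}\label{lem:toric}
The set $W$ of Corollary \ref{cor:slice} satisfies $\vol_\eps(W)\lesssim\eps^{-c}\ell^r$.
\end{lemma}

\begin{proof}
Diagonalize the action of $A$ on $V$. The unit cubes of the standard affine charts cover $\PP(V)$, so that we may work in one of them. There $\rho_x(H)=(\lambda_i(H)x_i)_i$ for $H\in\fa$, with certain $\lambda_i\in\fa^*$. We use the following consequence of Cramer's rule, obtained by choosing a maximal minor: every subspace of $\R^m$ has a basis with entries bounded by $1$ which is dual to some subset of the coordinates.

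Let $x$ be a regular point of $W$. Choose such a basis $(e_j)_{j\in J}$ of the $r$-dimensional space $\rho_x(\fa)\subset T_xW$. The $\lambda_j$, $j\in J$, are then linearly independent. Fix once and for all, for each such $J$, elements $H_j\in\fa$ dual to them. Then $\rho_x(H_j)=x_je_j$, because both vectors lie in $\rho_x(\fa)$ and have the same coordinates in $J$. By \eqref{eq:norm},
\[
|e_j|_\eps\lesssim\min(|x_j|^{-1},\eps^{-1})\lesssim(|x_j|+\eps)^{-1}.
\]
Next choose such a basis $(e_i')_{i\in I}$ of the $c$-dimensional space $\{v\in T_xW: v_j=0\text{ for }j\in J\}$. Then $|e_i'|_\eps\lesssim\eps^{-1}$. Together these vectors form a basis of $T_xW$ on which $|dx_J\wedge dx_I|$ equals $1$. By Hadamard's inequality,
\[
\vol_\eps(W\cap\text{cube})\lesssim\eps^{-c}\sum_{|I|=c,\,|J|=r}\int_{W\cap\text{cube}}\frac{|dx_J\wedge dx_I|}{\prod_{j\in J}(|x_j|+\eps)}.
\]
The fibres of the semialgebraic map $x\mapsto(x_J,x_I)$ have a bounded number of isolated points. By the area formula, each integral is therefore $\lesssim\big(\int_{-1}^1(|t|+\eps)^{-1}dt\big)^r\lesssim\ell^r$.
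\end{proof}

\subsection{The case of a parabolic subgroup}
We now add the directions of $U$ and $M$. Let $W_i$ be the set of points of $W$ with stabilizer $M_i$, and fix $g\in G$. The maps
\[
\Omega\times M/M_i\times W_i\longrightarrow X,\qquad(u,mM_i,w)\longmapsto gumw,
\]
cover $g\Omega Z$ up to a null set, and $\dim U+\dim M/M_i+c+r=n$. Give $U$ and $M/M_i$ fixed metrics, and give $W_i$ and $X$ the metric $|\cdot|_\eps$. By \eqref{eq:norm}, the differentials of these maps are bounded uniformly in $\eps$. The parts of $W_i$ of dimension less than $c+r$ contribute null sets. Lemma \ref{lem:toric} therefore yields
\begin{equation}\label{eq:parab}
\int_{g\Omega Z}\omega_\eps\,dx\lesssim\vol_\eps(W)\lesssim\eps^{-c}\ell^r.
\end{equation}

\subsection{The case of a reductive group}
By a \emph{model over $X$} we mean a projective $G$-manifold $X'$ with an equivariant birational morphism $\mathbf X'\to\mathbf X$. It has the same complexity and rank as $X$.

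\begin{theorem}\label{thm:growth}
Let $X$ be a projective $G$-manifold of complexity $c$ and rank $r$.
\begin{enumerate}
\item $T_\eps(f)=O(\eps^{-c}|\log\eps|^r)$ for all $f\in\CT(G)$.
\item There is a $\delta>0$ such that $T_\eps(f)\gtrsim\eps^{-\delta c}|\log\eps|^r$ for every bump function $f$.
\item There is a model $X'$ over $X$ such that on every model $X''$ over $X'$, for every bundle and every bump function,
\[
T_\eps(f)\asymp\eps^{-c}|\log\eps|^r\quad\text{if }r\neq1,\qquad T_\eps(f)\gtrsim\eps^{-c}\quad\text{if }r=1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:volume} it suffices to estimate $\V(\eps)$. Summing \eqref{eq:parab} over the set $F$ of Proposition \ref{prop:lst} proves (1).

For (2), choose by Lemma \ref{lem:eigen} algebraically independent $P$-invariants $\psi=(\psi_1,\dots,\psi_c)$, and eigenfunctions $\phi_1,\dots,\phi_r$ with linearly independent weights $\chi_i$. Let $B_0\subset X$ be a closed ball near which all these functions are regular, $\psi$ is a submersion, and no $\phi_i$ vanishes. Let $B_\fa\subset\fa^-$ be a closed ball, and let $C=C_PC_{\bar N}$ be a product of compact neighbourhoods of $e$ in $P$ and $\bar N$. For $x\in B_0$ and $H\in B_\fa$ put $a=\exp(\ell H)$. Suppose that, uniformly in $x$ and $H$,
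\begin{equation}\label{eq:sep}
\psi=\psi(x)+O(\eps^\delta),\qquad\log|\phi_i|=\ell\chi_i(H)+O(1)\qquad\text{on }C_{\bar N}\cdot B(ax,\eps).
\end{equation}
Then the same holds on $C\cdot B(ax,\eps)$. The sets $\psi(B_0)\subset\R^c$ and $(\chi_1,\dots,\chi_r)(B_\fa)\subset\R^r$ have interior points. Hence we can select $\gtrsim\eps^{-\delta c}\ell^r$ pairs $(x,H)$ for which the sets $C\cdot B(ax,\eps)$ are disjoint, and Proposition \ref{prop:volume}(3) gives $\V(\eps)\gtrsim\eps^{-\delta c}\ell^r$.

To obtain \eqref{eq:sep}, take $B_\fa$ so close to $0$ that $a^{-1}$ acts on $X$ with Lipschitz constant at most $\eps^{-1/2}$. Choose $0<\delta\le1/2$ such that all roots of $N$ are at most $-\delta$ on $B_\fa$. For $\bar n\in C_{\bar N}$, the element $a^{-1}\bar na$ is then at distance $O(\eps^\delta)$ from $e$. Thus
\[
\bar nB(ax,\eps)\subset a\,(a^{-1}\bar na)\,B(x,\eps^{1/2})\subset a\,B(x,O(\eps^\delta)),
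\]
which implies \eqref{eq:sep}.

For (3) we arrange that \eqref{eq:sep} holds with $\delta=1$; if $r=1$, we omit $\phi_1$. Choose $H_0\in\fa^-$ on which all roots of $N$ are less than $-1$ and no non-zero element of $\Lambda$ vanishes. If $r\geq2$, evaluation at $H_0$ identifies $\Lambda$ with a dense subgroup of $\R$, and such a subgroup is generated by its elements in $(-1/2,0)$. We may thus choose the $\phi_i$ with $-1/2<\chi_i(H_0)<0$. Let $B_\fa$ be a ball around $H_0$ on which these inequalities for the roots and the $\chi_i$ persist.

Write each $\varphi\in\{\psi_j,\phi_i\}$ as a quotient $s/s'$ of $P$-eigenvectors, and let $V_\varphi$ be the $G$-module of forms generated by $s$ and $s'$. By equivariant resolution \cite{Kol}, there is a model $X'$ on which all the rational maps to $\PP(V_\varphi^*)$ are morphisms. The same is true on $X''$. Choose $B_0\subset X''$ as before, and in addition in the open set on which $X''\to X$ is an isomorphism and no $s'$ vanishes.

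The space $V_\varphi$ is generated from $s$ and $s'$ by $\bar{\mathfrak n}$. Therefore $A$ acts diagonally on the affine chart $\{s'\ne0\}$ of $\PP(V_\varphi^*)$, with weights of the form $\beta$ or $\chi+\beta$, where $\chi$ is the weight of $\varphi$ and $\beta$ is a possibly empty sum of roots of $N$. All of them are non-positive on $B_\fa$. For $x'$ near $B_0$, the image of $ax'$ thus stays in a fixed compact subset of the chart, on which $\varphi$ is an affine function. It follows that $\varphi=\varphi(ax')+O(\eps)$ on $B(ax',O(\eps))$. Now
\[
\bar nB(ax,\eps)\subset B(ax',O(\eps)),\qquad x'=a^{-1}\bar na\,x\in B(x,O(\eps)).
\]
Since $\psi(ax')=\psi(x)+O(\eps)$ and $|\phi_i(ax')|\asymp e^{\ell\chi_i(H)}\geq\eps^{1/2}$, we obtain \eqref{eq:sep} with $\delta=1$.
\end{proof}

\section{Global characters and fixed point formulae}

\subsection{The regularized trace}
For reductive $\mathbf G\subset\mathbf{SL}_m$, let $\Sch(G)$ be the Casselman--Wallach space of functions on $G$ whose invariant derivatives decay faster than every power of the matrix norm $\|g\|$. It contains $\CT(G)$ as a dense subspace.

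\begin{theorem}\label{thm:exp}
Let a Lie group $G$ act analytically on a compact real analytic manifold $X$, and let $E$ be a smooth $G$-vector bundle. There are distributions $\Theta_{a,k}$ on $G$, indexed by $a\in\mathbb Q$ and integers $k\geq0$, with the following property. For every $b\in\R$ and all $f$ supported in a fixed compact set,
\[
T_\eps(f)=\sum_{a\le b,\ k}\Theta_{a,k}(f)\,\eps^a|\log\eps|^k+O(\eps^{b+\delta}\|f\|),
\]
where the sum is finite, $\delta>0$, and $\|\cdot\|$ is a continuous seminorm. If $G$ is reductive and $X$ is a projective $G$-manifold, the same holds on all of $\Sch(G)$.
\end{theorem}

\begin{proof}
By \eqref{eq:heat} we have to expand the integrals
\begin{equation}\label{eq:laplace}
\int_{G\times X}e^{-d(g^{-1}x,x)^2/4\eps^2}f(g)\tr\big(g\,u_j(g^{-1}x,x)\big)\,dg\,dx.
\end{equation}
Only a neighbourhood of $\{g^{-1}x=x\}$ matters, and the components of $G\times X$ contained in this set give constants. Elsewhere, let $F_i(g,x)$ be the components of $g^{-1}x-x$ in an analytic chart. Then $d(g^{-1}x,x)^2=\sum q_{ii'}F_iF_{i'}$ with a smooth positive definite matrix $(q_{ii'})$. By Hironaka's theorem \cite{BM}, there is locally a proper analytic modification on which the ideal of the $F_i$ and the Jacobian determinant are monomial in suitable local coordinates $y$. The squared distance then becomes $y^{2m}$ times a smooth positive function. With a partition of unity, \eqref{eq:laplace} becomes a finite sum of integrals over an orthant of the form
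\[
\int e^{-y^{2m}q(y)/\eps^2}y^{m'}v(y)\,dy=\frac1{2\pi i}\int_{\mathrm{Re}\,s=s_0}\Gamma(s)\,\eps^{2s}\int y^{m'-2sm}q(y)^{-s}v(y)\,dy\,ds.
\]
Here $m,m'$ are multi-indices, $q>0$ is smooth, $s_0>0$ is small, and the test function $v$ depends linearly and continuously on $f$. Integration by parts continues the inner integral meromorphically in $s$. Its poles have order at most $\dim(G\times X)$ and lie among the points $(m_i'+l)/2m_i$ with $m_i\neq0$ and $l=1,2,\dots$. Away from the poles, it is bounded in vertical strips by a polynomial in $|s|$ times a seminorm of $v$. Moving the contour to the right gives the expansion.

In the algebraic case, with a non-trivial action, let $\overline{\mathbf G}$ be the closure of $\mathbf G$ in the projective completion of the space of matrices. Choose a smooth projective modification of $\overline{\mathbf G}\times\mathbf X$ on which $(g,x)\mapsto(g^{-1}x,x)$ is a morphism, and on which the preimage of the diagonal, the divisor at infinity and the exceptional locus together form a divisor with simple normal crossings \cite{Kol}. Each $g$ is a product of $O(1+\log\|g\|)$ elements of a fixed compact set. Hence every derivative of the action on $E$ grows at most polynomially in $\|g\|$. For $f\in\Sch(G)$, extended by zero to the other real components, the amplitude in \eqref{eq:laplace} is therefore smooth on the compact real locus of the modification and vanishes to infinite order at infinity. This absorbs the poles of $dg$, and the preceding argument applies. The remainder in \eqref{eq:heat} is controlled by the same polynomial bound.
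\end{proof}

\begin{definition}
The distribution $\Theta:=\Theta_{0,0}$ is called the \emph{global character} of $\pi$ with respect to $\Delta$.
\end{definition}

\begin{remark}
Analyticity cannot be dropped. Consider the flow of a vector field on the circle which equals $e^{-1/x^2}\partial_x$ near its only zero. For a bump function, Proposition \ref{prop:volume} gives $T_\eps(f)\asymp\eps^{-1}\ell^{-1/2}$, which excludes an expansion as above.
\end{remark}

\subsection{The fixed point formula}

\begin{theorem}\label{thm:fpf}
In the situation of Theorem \ref{thm:exp}, let $f\in\CT(G(X))$. Then
\[
\Theta(f)=\lim_{\eps\to0}T_\eps(f)=\int_{G(X)}f(g)\sum_{x\in\Fix(X,g)}\frac{\tr(g|E_x)}{|\det(\one-d\Phi_g(x))|}\,dg.
\]
\end{theorem}

\begin{proof}
Locally on $G(X)$ the fixed points are finite in number and depend smoothly on $g$, and $d(g^{-1}x,x)\gtrsim\min(1,d(x,\Fix(X,g)))$. Insert \eqref{eq:heat}, and substitute $x=\exp_{x_0}(\eps v)$ near each fixed point $x_0$. Since
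\[
(4\pi)^{-n/2}\int_{T_{x_0}X}e^{-|(\one-d\Phi_g(x_0))v|^2/4}\,dv=|\det(\one-d\Phi_g(x_0))|^{-1},
\]
dominated convergence gives, for every smooth function $\eta$ on $X$,
\begin{equation}\label{eq:localfpf}
\lim_{\eps\to0}\int_X\eta(x)\tau_\eps(f,x)\,dx=\int f(g)\sum_{x\in\Fix(X,g)}\frac{\eta(x)\tr(g|E_x)}{|\det(\one-d\Phi_g(x))|}\,dg.
\end{equation}
For $\eta=1$ the limit must be the constant term of the expansion.
\end{proof}

\subsection{Real spherical varieties}
Let $X$ be a real spherical projective $G$-manifold. Then $\mathbf X$ has an open orbit, whose real locus $X^\circ=\{\sigma_n>0\}$ is the union of the open $G$-orbits. On $X^\circ$ we have the metric $|v|_0=\min\{|\xi|:\rho_x\xi=v\}$, with density $\omega_0\,dx$, and
\begin{equation}\label{eq:omega}
\omega_\eps\le\omega_0\min(1,\sigma_n/\eps),\qquad \omega_\eps\asymp\omega_0\ \text{ on }\{\sigma_n\geq\eps\}.
\end{equation}

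By functorial principalization \cite{Kol}, there is a model $\widetilde X$ over $X$ which is isomorphic to $X$ over the open orbit, on which the ideals of the minors of $\rho$ of orders $n$ and $n-1$ are invertible, and whose boundary divisor $D=\widetilde X\setminus X^\circ$ has simple normal crossings. We pull back $E$ to $\widetilde X$. Around each point choose coordinates $(p,z)\in\R^{n-k}\times(-1,1)^k$ with $D=\{z_1\cdots z_k=0\}$, and write $d^\times z=dz/|z_1\cdots z_k|$. Since $\sigma_1\cdots\sigma_j$ is comparable to the largest minor of order $j$, and $\sigma_n$ vanishes on $D$, we have
\begin{equation}\label{eq:m}
\sigma_n\asymp|z_1|^{m_1}\cdots|z_k|^{m_k}
\end{equation}
with integers $m_i\geq1$ depending only on the components of $D$.

The next lemma says that $\widetilde X$ is log homogeneous, in the sense of \cite{Br}, at its real points. Compactifications of this kind are constructed algebraically in \cite{KK}. Here the property follows from the bound for the trace.

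\begin{lemma}\label{lem:loghom}
At every point of $\widetilde X$, the vector fields of $\g$ span the bundle with local frame $\partial/\partial p_j$, $z_i\,\partial/\partial z_i$. The maximal number of components of $D$ through a point of $\widetilde X$ is $r$.
\end{lemma}

\begin{proof}
The vector fields are tangent to $D$. Let $\tilde\rho$ be their matrix in this frame, so that
\[
\omega_0\,dx=\det(\tilde\rho\tilde\rho^{\,t})^{-1/2}\,dp\,d^\times z.
\]
Both $\omega_0^{-1}$ and the Jacobian of $\widetilde X\to X$ are comparable to monomials in the $|z_i|$. Hence $\det(\tilde\rho\tilde\rho^{\,t})^{1/2}\asymp\prod|z_i|^{e_i}$, with $e_i\geq0$ because the left side is bounded. If some $e_i$ were positive, \eqref{eq:omega} and \eqref{eq:m} would give $\V(\eps)\gtrsim\eps^{-e_i/m_i}$, contradicting Theorem \ref{thm:growth}(1). Thus $\tilde\rho$ is surjective. The same two relations now give $\V(\eps)\asymp\ell^{k}$ for the largest $k$ that occurs, and Theorem \ref{thm:growth} shows that this is $r$.
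\end{proof}

As in \cite[Section 3]{CPR}, this structure determines the form of the kernels. Let $f\in\CT(G)$. For $x\in X^\circ$ the map $g\mapsto g^{-1}x$ is a submersion, so that $\pi(f)$ has a smooth kernel $\kappa_f(x,y)$ on $X^\circ$, and
\begin{equation}\label{eq:tau}
\tau_\eps(f,x)=\int_{X^\circ}\tr\big(\kappa_f(x,y)h_\eps(y,x)\big)\,dy.
\end{equation}
In particular, $\tau_\eps(f,x)\,dx$ tends to the density $k_f:=\tr\kappa_f(x,x)\,dx$, locally uniformly on $X^\circ$. Letting $\eps\to0$ in Lemma \ref{lem:measure}, we get
\begin{equation}\label{eq:K1}
|\kappa_f(x,y)|\lesssim\omega_0(x),\qquad x,y\in X^\circ.
\end{equation}

If $x=(p,z)$ and $g^{-1}x$ lie in the same chart, then $g^{-1}x=(p',wz)$, where the product is taken componentwise and $w=w(g,x)\in(\R^*)^k$ is smooth. By Lemma \ref{lem:loghom}, the map $g\mapsto(p',w)$ is a submersion for every $x$, including $x\in D$. We trivialize $E$ and integrate over the fibres of this map. For $x$ and $y=(p',wz)$ in a compact part of the chart, this gives
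\begin{equation}\label{eq:K}
\kappa_f(x,y)\,dy=K_f(p,z;p',w)\,dp'\,d^\times w,\qquad k_f=\tr K_f(p,z;p,\one)\,dp\,d^\times z.
\end{equation}
The function $K_f$ is smooth, also across $D$, and vanishes for $w$ outside a compact subset of $(\R^*)^k$. The ratio of $dx$ to $dp\,d^\times z$ is a monomial in the $|z_i|$ times a smooth positive function, and is comparable to $\omega_0^{-1}$. Hence, uniformly,
\begin{equation}\label{eq:K2}
\kappa_f(x,y)=\kappa_f(x,x)+o(\omega_0(x))\qquad\text{as }p'-p\to0,\ w\to\one.
\end{equation}

Let $Y$ run through the connected components of the set where $r$ components of $D$ meet. By Lemma \ref{lem:loghom} these are compact $G$-orbits. Put $m_Y=m_1\cdots m_r$. The non-zero vectors of the $r$ normal line bundles form a principal $(\R^*)^r$-bundle over $Y$. For a unitary character
\[
\nu(w)=\prod_{j=1}^r(\operatorname{sgn}w_j)^{e_j}|w_j|^{i\lambda_j},\qquad e\in\{0,1\}^r,\ \lambda\in\R^r,
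\]
let $\pi_{Y,\nu}$ be the representation of $G$ on the sections $u$ of $E\otimes\mathbb C$ over this bundle with $u(p,wz)=\nu(w)u(p,z)$. It is induced from a cocompact subgroup and has an ordinary character. We write $d\nu=(2\pi)^{-r}\sum_ed\lambda$, and come to our main result.

\begin{theorem}\label{thm:main}
A projective $G$-manifold $X$ is real spherical if and only if $T_\eps(f)=O(\eps^{-\delta})$ for all $\delta>0$ and all $f\in\CT(G)$. In this case, with $r$ the rank of $X$, there are a $\delta>0$ and a continuous seminorm $\|\cdot\|$ on $\Sch(G)$ such that
\begin{equation}\label{eq:poly}
T_\eps(f)=\sum_{k=0}^r\Theta_k(f)|\log\eps|^k+O(\eps^\delta\|f\|),\qquad f\in\Sch(G),
\end{equation}
where the $\Theta_k$ are continuous on $\Sch(G)$ and $\Theta_0=\Theta$. The leading coefficient is non-zero, invariant under conjugation and independent of $\Delta$. For $f\in\CT(G)$ it equals
\begin{equation}\label{eq:lead}
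\Theta_r(f)=\sum_Y\frac1{r!\,m_Y}\int\Tr\pi_{Y,\nu}(f)\,d\nu.
\end{equation}
\end{theorem}

\begin{proof}
The equivalence follows from Theorem \ref{thm:growth}. Let $c=0$. By part (1) of that theorem, the $\Theta_{a,k}$ with $a<0$, or with $a=0$ and $k>r$, vanish on $\CT(G)$ and hence on $\Sch(G)$. Theorem \ref{thm:exp} now gives \eqref{eq:poly}, and Theorem \ref{thm:growth}(2) gives $\Theta_r\ne0$. The remaining assertions follow from \eqref{eq:lead}, which we now prove.

We claim that
\begin{equation}\label{eq:approx}
\tau_\eps(f,x)=\tr\kappa_f(x,x)+o(\omega_0(x))\qquad\text{as }\eps/\sigma_n(x)\to0.
\end{equation}
Consider the ball around $x$ of radius $(\eps\sigma_n(x))^{1/2}$. By \eqref{eq:heat}, the kernel $h_\eps(\cdot,x)$ is bounded in $L^1$, its mass outside the ball tends to $0$, and its integral over the ball tends to $\one$. The function $\sigma_n$ is Lipschitz on $X$, and $|v|_0\le|v|/\sigma_n$. So the radius of the ball in the metric $|\cdot|_0$ tends to $0$. By Lemma \ref{lem:loghom} this metric is comparable to $|dp|^2+\sum|dz_i/z_i|^2$. The claim therefore follows from \eqref{eq:tau}, \eqref{eq:K1} and \eqref{eq:K2}.

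Take a partition of unity on $\widetilde X$, and substitute $|z_i|=\eps^{v_i}$ in each orthant of a chart, so that $d^\times z=\ell^kdv$. By Proposition \ref{prop:volume}, \eqref{eq:omega} and \eqref{eq:m}, the ratio of $\tau_\eps(f,x)\,dx$ to $dp\,d^\times z$ is $O(\min(1,\eps^{m\cdot v-1}))$. Charts with $k<r$ thus contribute $o(\ell^r)$. For $k=r$ and all $v_i>0$, the ratio tends to $0$ if $m\cdot v>1$, and by \eqref{eq:approx} it tends to $\tr K_f(p,0;p,\one)$ if $m\cdot v<1$. The simplex $\{v_i>0,\ m\cdot v<1\}$ has volume $1/(r!\,m_Y)$. By dominated convergence,
\[
\Theta_r(f)=\lim_{\eps\to0}\ell^{-r}T_\eps(f)=\sum_Y\frac{2^r}{r!\,m_Y}\int_Y\tr K_f(p,0;p,\one)\,dp.
\]
On the other hand, $\pi_{Y,\nu}(f)$ has the local kernel $\int K_f(p,0;p',w)\nu(w)\,d^\times w$. Fourier inversion on $(\R^*)^r$ gives
\[
\int\Tr\pi_{Y,\nu}(f)\,d\nu=2^r\int_Y\tr K_f(p,0;p,\one)\,dp,
\]
and \eqref{eq:lead} follows.
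\end{proof}

\begin{remark}
1) The construction of \cite{CPR} starts from the convergence of the integral of $k_f$ against every positive power of an equation of the boundary. Among the projective $G$-manifolds with an open orbit, this property characterizes the real spherical ones. Indeed, for a bump function $k_f\asymp\omega_0\,dx$ by Proposition \ref{prop:volume}, and \eqref{eq:omega} gives
\[
\int_{\sigma_n\geq\eps}k_f\lesssim\V(\eps)\lesssim\eps^{-s}\int_{X^\circ}\sigma_n^s\,k_f,\qquad0<s\le1.
\]
By Theorem \ref{thm:growth} and a dyadic decomposition, $\int\sigma_n^sk_f$ is finite for all $s>0$ if and only if $c=0$.

2) The first assertion of Theorem \ref{thm:main} extends to every connected linear algebraic group, with sphericity understood for a Levi subgroup. One implication holds because $\omega_\eps$ decreases when $\g$ is enlarged. Conversely, if $\V(\eps)=O(\eps^{-\delta})$ for all $\delta>0$, there is an open orbit, and the proof of Lemma \ref{lem:loghom} shows that $\tilde\rho$ is surjective. The unipotent radical and $\bar N$ have a common fixed point in $\widetilde X$, where they act trivially on the normal lines of $D$. So $\tilde\rho$ annihilates their Lie algebras at this point. It is therefore surjective on $\mathfrak p$ nearby, and $P$ has an open orbit.
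\end{remark}

\section{Invariance and local integrability}

From now on $\mathbf G$ is split and $\mathbf X$ is spherical. Then $G(X)$ has full measure in $G$. Indeed, $\mathbf X$ has finitely many orbits, so that a maximal torus has finitely many fixed points, and its weights at these points are non-trivial. Almost every $g\in G$ generates a Zariski dense subgroup of a maximal torus, and is therefore transversal.

\subsection{Wonderful varieties}
Let $X$ be the real locus of a strict wonderful variety of rank $r$, with its canonical real structure. We recall from \cite{ACF} and \cite[Section 2]{CPR} that $X$ is covered by the $G$-translates of a canonical chart $\R^{n-r}\times\R^r$ with coordinates $(p,z)$. The boundary is $\{z_1\cdots z_r=0\}$, and $\{z=0\}$ is the big cell of the closed orbit $Y$. A subgroup of $N$ acts simply transitively on the first factor and fixes $z$. In exponential coordinates, $A$ acts diagonally: on $p$ by positive roots, and on $z$ by the spherical roots $\gamma_1,\dots,\gamma_r$. The latter are linearly independent non-negative combinations of simple roots \cite{Lu}.

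In particular, the conclusion of Lemma \ref{lem:loghom} holds on $X$ itself, and so do \eqref{eq:K1}--\eqref{eq:K2}. We put
\[
R(f):=2^r\int_Y\tr K_f(p,0;p,\one)\,dp.
\]
For a bump function, $R(f)>0$ because $k_f\asymp\omega_0\,dx$.

Let $\eta_\iota$ be a finite partition of unity subordinate to translates of the canonical chart, and let $q_\iota=|z_1\cdots z_r|$ in the corresponding chart. In our notation, the character $\Theta_\pi(f)$ of \cite[Theorem 4]{CPR} is the constant Laurent coefficient at $s=0$ of
\begin{equation}\label{eq:zeta}
\sum_\iota\int_{X^\circ}\eta_\iota\,q_\iota^s\,k_f.
\end{equation}

\begin{proposition}\label{prop:corr}
For $f\in\CT(G(X))$,
\[
\Theta_\pi(f)=\int_{G(X)}f(g)\sum_{x\in\Fix(X^\circ,g)}\frac{\tr(g|E_x)}{|\det(\one-d\Phi_g(x))|}\,dg.
\]
\end{proposition}

\begin{proof}
The set of $(g,x)\in\supp f\times X^\circ$ with $gx=x$ is compact. Indeed, $w(g,x)=\one$ on this set and hence on its closure. At a limit point with $z_i(x)=0$, the covector $dz_i$ would thus be fixed by $d\Phi_g(x)$, contrary to transversality. Choose $\eta\in\CT(X^\circ)$ equal to $1$ on the projection of this set, which contains $\supp k_f$. Then \eqref{eq:zeta} is entire, and
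\[
\Theta_\pi(f)=\int\eta\,k_f=\lim_{\eps\to0}\int\eta(x)\tau_\eps(f,x)\,dx.
\]
Now apply \eqref{eq:localfpf}.
\end{proof}

\begin{remark}
In \cite[Corollary 2]{CPR} the sum runs over all of $\Fix(X,g)$. However, in \cite[Theorem 5]{CPR} a boundary fixed point carries the factor $q_\iota^s$, which vanishes for $\mathrm{Re}\,s>0$ and hence has analytic continuation $0$. The two formulae do differ. Let $\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)$ act on the projective space of $2\times2$ matrices. A fixed point in an open orbit is never isolated, so that $\Theta_\pi=0$ on $G(X)$. A generic pair of diagonal matrices has four simple fixed points, and for the trivial line bundle \eqref{eq:flat} is positive there.
\end{remark}

We can now answer the question of invariance.

\begin{theorem}\label{thm:noninv}
Let $X$ be the real locus of a strict wonderful variety of rank $r\geq1$ for a split group, and let $E$ be any $G$-vector bundle of positive rank. For $H\in\fa^-$ and $f\in\CT(G)$ put
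\[
a_t=\exp(tH),\qquad b_i=-\gamma_i(H)>0,\qquad f_t(g)=f(a_t^{-1}ga_t).
\]
Then $\Theta_r(f)=R(f)$, and
\[
\lim_{t\to\infty}\frac{\Theta(f_t)}{(-t)^r}=b_1\cdots b_r\,\Theta_r(f),\qquad
\lim_{t\to\infty}\frac{\Theta_\pi(f_t)}{(-t)^r}=\frac{(b_1+\dots+b_r)^r}{r!}\,\Theta_r(f).
\]
Consequently, whatever the choice of $\Delta$ and of the partition of unity, neither $\Theta$ nor $\Theta_\pi$ is invariant under conjugation, and neither is a locally integrable function on $G$.
\end{theorem}

\begin{proof}
Put $\eps=e^{-\theta t}$, with $\theta$ large and fixed. Below, $C$ denotes constants independent of $t$ and $\theta$. Every continuous seminorm of $f_t$ in $\Sch(G)$ is $O(e^{Ct})$. Hence \eqref{eq:poly} gives
\begin{equation}\label{eq:scaled}
t^{-r}T_\eps(f_t)=\sum_{k=0}^rt^{k-r}\Theta_k(f_t)\,\theta^k+o(1).
\end{equation}
We shall show that the left side tends to $R(f)\prod_i(\theta-b_i)$ for all large $\theta$. The coefficients of the polynomial on the right then converge as well. The coefficient of $\theta^r$ gives $\Theta_r(f)=R(f)$, since $\Theta_r$ is invariant, and the constant coefficient gives the first limit.

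Let $j_t$ be the Jacobian of $a_t$. The operator $\pi(a_t)^{-1}e^{-\eps^2\Delta}\pi(a_t)$ has the kernel $h^t(y,x)=a_t^{-1}h_\eps(a_ty,a_tx)\,a_t\,j_t(x)$. Since $\pi(f_t)=\pi(a_t)\pi(f)\pi(a_t)^{-1}$,
\[
T_\eps(f_t)=\int_{X^\circ}\tau^t(x)\,dx,\qquad\tau^t(x)=\int\tr\big(\kappa_f(x,y)h^t(y,x)\big)\,dy.
\]
Let $\mu_{t,x}$ be the image under $a_t^{-1}$ of the measure $(4\pi\eps^2)^{-n/2}e^{-d(y',a_tx)^2/4\eps^2}dy'$ on $B(a_tx,\eps^{1/2})$. The actions of $a_t^{\pm1}$ on $X$ and $E$ have $\mathrm C^2$-norms $O(e^{Ct})$. Thus for large $\theta$, the support of $\mu_{t,x}$ shrinks to $x$, and on it $j_t(x)/j_t(y)\to1$ and $a_t^{-1}u_0(a_ty,a_tx)a_t\to\one$. By \eqref{eq:heat}, the difference $h^t(y,x)\,dy-\one\,d\mu_{t,x}(y)$ tends to $0$ in total variation, uniformly in $x$. With \eqref{eq:K1} we obtain
\begin{equation}\label{eq:mu}
\tau^t(x)=\int\tr\kappa_f(x,y)\,d\mu_{t,x}(y)+o(\omega_0(x)).
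\end{equation}

In each orthant of each chart substitute $|z_i|=e^{-tv_i}$, so that $d^\times z=t^rdv$ and $v_i\geq-C/t$. We have $|\tau^t|\lesssim\omega_0\asymp|z_1\cdots z_r|^{-1}$, and also $|\tau^t|\lesssim\sup|h^t|\lesssim e^{(C+n\theta)t}$. For $t\geq1$, the ratio of $\tau^t(x)\,dx$ to $dp\,d^\times z$ is therefore dominated by a multiple of the integrable function $\min(1,e^{C+n\theta-\sum v_i})$.

To find its pointwise limit, fix $v$ with all $v_i>0$, and fix $p$ such that $(p,0)$ lies in the big cell of $Y$, as it does for almost all $p$. Then $x$ converges to a point of the canonical chart, and $a_tx$ converges to its origin. In the canonical coordinates we still have $|z_i|\asymp e^{-tv_i}$. In these coordinates write $y=(p',wz)$. With respect to $\mu_{t,x}$, the vector $\eps^{-1}(a_ty-a_tx)$ converges in law to a non-degenerate Gaussian. Its components are
\[
e^{(\theta+\alpha_j(H))t}(p_j'-p_j)\qquad\text{and}\qquad e^{(\theta-b_i)t}z_i(w_i-1),
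\]
where the $\alpha_j$ are roots. Hence, in probability, $p'-p\to0$, while $w_i\to1$ if $v_i<\theta-b_i$ and $|w_i|\to\infty$ if $v_i>\theta-b_i$. If $v_i<\theta-b_i$ for all $i$, then \eqref{eq:mu}, \eqref{eq:K1} and \eqref{eq:K2} show that the ratio tends to $\tr K_f(p,0;p,\one)$. If $v_i>\theta-b_i$ for some $i$, it tends to $0$, because $K_f$ has compact support in $w$. This gives the asserted limit of \eqref{eq:scaled}.

We treat $\Theta_\pi$ in the same way, by means of the truncated trace
\[
T^\circ_\eps(f):=\sum_\iota\int_{q_\iota>\eps}\eta_\iota\,k_f.
\]
A smooth function $F$ on $[0,1]^r$ can be written as $\sum_Iz^IF_I$, where $I\subset\{1,\dots,r\}$, $z^I=\prod_{i\in I}z_i$, and $F_I$ depends only on the $z_i$ with $i\in I$ and is bounded by the $\mathrm C^r$-norm of $F$. Then
\[
\int_{z_1\cdots z_r>\eps}F\,d^\times z=\sum_I\int_{z^I>\eps}F_I\,\frac{(\ell+\log z^I)^{r-|I|}}{(r-|I|)!}\prod_{i\in I}dz_i.
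\]
Dropping the conditions $z^I>\eps$ produces a polynomial in $\ell$ and an error $O(\eps^{1/2}\|F\|_{\mathrm C^r})$. By \eqref{eq:K}, $k_f$ is a smooth section of the smooth $G$-line bundle on $X$ with local frame $dp\,d^\times z$. So the $\mathrm C^r$-norm of $k_{f_t}=(a_t)_*k_f$ is $O(e^{Ct})$. After rescaling the coordinates, we see that $T^\circ_\eps(f_t)$ is a polynomial in $\ell$ of degree at most $r$, up to an error $O(\eps^{1/2}e^{Ct})$. Its constant term is $\Theta_\pi(f_t)$, because \eqref{eq:zeta} equals $s\int_0^\infty T^\circ_\eps(f)\eps^{s-1}d\eps$ and $s\int_0^1\ell^k\eps^{s-1}d\eps=k!\,s^{-k}$. Now
\[
T^\circ_\eps(f_t)=\int_{X^\circ}\Big(\sum_\iota\eta_\iota1_{\{q_\iota>\eps\}}\Big)(a_tx)\,k_f(x).
\]
With the previous substitutions, the factor in parentheses is bounded and vanishes for $\sum v_i>\theta+C$. For $p$ and $v$ as above, it tends to $1$ if $\sum(v_i+b_i)<\theta$ and to $0$ if $\sum(v_i+b_i)>\theta$. Therefore
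\[
t^{-r}T^\circ_\eps(f_t)\longrightarrow R(f)\,\frac{(\theta-b_1-\dots-b_r)^r}{r!}.
\]
Comparing constant coefficients gives the second limit.

For a bump function both limits are non-zero, so that neither distribution is invariant. By Theorem \ref{thm:fpf} and Proposition \ref{prop:corr}, both are invariant functions on the set $G(X)$, which has full measure. If one of them were locally integrable on $G$, it would therefore be invariant.
\end{proof}

\subsection{Spherical varieties}
We end by showing that the fixed point sum is integrable near the identity only in the case considered by Atiyah and Bott.

\begin{proposition}
Let $\mathbf G$ be split, and let $\mathbf X$ be spherical but not a flag variety. Then $\Tr^\flat\pi$ is not integrable over any neighbourhood of $e$. In particular, no measure on $G$ satisfies the fixed point formula of Theorem \ref{thm:fpf}.
\end{proposition}

\begin{proof}
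The split solvable group $AN$ fixes a point $y_0\in X$. Its orbit $Y=G/G_{y_0}$ is a flag manifold, whose normal space $\mathcal N$ at $y_0$ has dimension $m\geq1$. The set $\mathcal F=\{(g,y)\in G\times Y:gy=y\}$ is a bundle over $Y$ with fibre $G_{y_0}$, trivialized locally by conjugation. The Jacobian of the projection $\mathcal F\to G$ is a smooth positive multiple of $|\det(\one-d\Phi_g|T_yY)|$. This determinant is analytic, and non-zero at $(a,y_0)$ for regular $a\in A$. Hence almost every point of $\mathcal F$ near $(e,y_0)$ lies over $G(X)$.

Near $e$ all numerators in \eqref{eq:flat} exceed $1/2$. We keep only the fixed points in $Y$ and apply the area formula. The integral of $\Tr^\flat\pi$ over a neighbourhood of $e$ is then at least a positive multiple of
\[
\int_C\frac{dq}{|\det(\one-q^{-1}|\mathcal N)|}\asymp\int_{\mathcal N}\vol\{q\in C:\ |v-q^{-1}v|\le1\}\,dv,
\]
where $C$ is a neighbourhood of $e$ in $G_{y_0}$. For $q=\exp\xi$ with $\xi$ small, we have $|v-q^{-1}v|\lesssim|\xi v|$. The linear map $\xi\mapsto\xi v$ has rank at most $m$ and norm $O(|v|)$. The last integrand is therefore $\gtrsim|v|^{-m}$ for $|v|\geq1$, and the integral diverges.
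\end{proof}

\end{document}
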